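\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\MSh}{MSh}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\mcc}{\mathcal{C}}
\newcommand{\mck}{\mathcal{K}}
\newcommand{\mcv}{\mathcal{V}}
\newcommand{\mct}{\mathcal{T}}
\newcommand{\Cop}{\mathcal{C}^{\mathrm{op}}}
\newcommand{\pmet}{\mathbf{pMet}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\N}{\mathbb{N}}

\title[Predicate classifiers for sheaves of metric spaces]{Predicate classifiers for sheaves and presheaves \\ of metric spaces}
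\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Cho showed that the category of pseudometric spaces has a \emph{predicate classifier}, a continuous analogue of a subobject classifier, and that categories of presheaves of such spaces have one when all maps are $1$-Lipschitz. We extend both results to sheaves on an arbitrary site, with any directed monoid of moduli and with distances in any commutative affine quantale, and we show that commutativity is necessary.

We then determine exactly for which small categories the presheaf theorem remains true when ``$1$-Lipschitz'' is replaced by ``Lipschitz'' or by ``uniformly continuous''. A countable category qualifies if and only if it is equivalent to a finite one, but there are many uncountable examples. In the Lipschitz case a group qualifies if and only if it is strongly bounded. In the uniformly continuous case the symmetric group of an infinite set qualifies if and only if the set is uncountable. We also settle the corresponding question for sheaves on a topological space, and decide when predicates without a common modulus can be classified.
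\end{abstract}

\maketitle

\section{Introduction}

In a topos, the subobjects of an object $X$ correspond to the maps from $X$ into a fixed object of truth values. This holds for sets, for presheaves, and for sheaves on any site, and it is the reason that all of these categories share one notion of characteristic function \cite{moemac}.

In continuous logic \cite{bbhu}, sets give way to metric spaces and characteristic functions to uniformly continuous maps into $[0,1]$. Building on Lawvere's view of distance as a truth value \cite{lawvere}, Cho \cite{cho} introduced \emph{metrizations} of categories, and defined a predicate on an object to be a real-indexed family of subobjects obeying a modulus of continuity. He proved that $[0,1]$ classifies the predicates on pseudometric spaces, whether the maps are taken to be $1$-Lipschitz, Lipschitz or uniformly continuous. He also constructed a predicate classifier for presheaves of pseudometric spaces. That construction assumes that all restriction maps, and all components of natural transformations, are $1$-Lipschitz. It therefore leaves out the maps that continuous logic actually uses, and it does not treat sheaves. We address both points.

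After the preliminaries of Section \ref{sec:prelim}, we show in Section \ref{sec:sheaves} that metric sheaves on any site have a predicate classifier, for any directed monoid of moduli and any commutative affine quantale of distances (Theorem \ref{thm:sheaves}). Both of Cho's classifier theorems are special cases. For a noncommutative quantale the classifier never exists, unless the topos is degenerate.

The restriction maps of a metric sheaf are still $1$-Lipschitz. In Section \ref{sec:continuous} we allow them to be arbitrary Lipschitz or uniformly continuous maps, and we ask for a metrization which induces the given Lipschitz or uniform structures and has a classifier. On a site with finite covers, one exists only if the extra generality can be removed by changing metrics (Theorem \ref{thm:rigid}). On a topological space, one exists if and only if there are finitely many open sets (Theorem \ref{thm:spaces}).

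Our main result is the complete answer for presheaves, in Section \ref{sec:presheaves}. By Theorem \ref{thm:main}, presheaves on a small category $\mcc$ have such a classifier if and only if two conditions hold. Every sequence of objects of $\mcc$ must have a subsequence consisting of retracts of one object, and every length function on $\mcc$ must be bounded in a suitable sense. So the $1$-Lipschitz hypothesis cannot be dropped for simplicial spaces or for actions of $\mathbb{Z}$, while it can be dropped for actions of $\Sym(\omega_1)$. Finally, Theorem \ref{thm:componentwise} determines when there is a classifier for predicates whose modulus may vary with the object of $\mcc$. In the uniformly continuous case there is one for every countable $\mcc$.

The classifier of Section \ref{sec:sheaves} is Cho's, with closed sieves in place of sieves. For real distances it is a form of the object of semicontinuous reals, which is familiar from \cite{mulvey}, \cite{reichman}. Other categorical treatments of continuous logic, with different aims, are given in \cite{alberthart}, \cite{figberg}. For groups and Lipschitz maps, our boundedness condition is the property studied by Bergman \cite{bergman} and Cornulier \cite{cornulier}. Rosendal \cite{rosendal} characterized that property by boundedness of orbits under actions that are Lipschitz for large distances, and under uniformly continuous actions on geodesic spaces. Our question concerns small distances, where the uniformly continuous condition turns out to be strictly stronger.

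\section{Preliminaries}
\label{sec:prelim}

\subsection{Quantales and moduli}

We write quantales additively and order them as distances. Thus an (affine) \emph{quantale} is a complete lattice $\mcv$ with an associative operation $+$ which preserves all infima in each variable, and whose unit is the least element $0$. It need not be commutative. A \emph{modulus} is a map $\epsilon: \mcv \to \mcv$ preserving $0$ and all infima. A \emph{moduloid} is a set $E$ of moduli which contains $\id$ and is closed under composition. We always assume that $E$ is \emph{directed}, meaning that any two members have an upper bound in $E$. This ensures that the maximum metric gives a product.

The basic example is $\mathbb{I} = [0,1]$ with truncated addition. It carries the moduloids $E_1 = \{\id\}$, $E_L = \{ r \mapsto \min(Kr,1) \mid K \geq 1\}$, and $E_u$, the set of all moduli. A family of maps between pseudometric spaces of diameter $\leq 1$ has a common modulus in $E_L$ iff it is uniformly Lipschitz, and a common modulus in $E_u$ iff it is uniformly equicontinuous.

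For $p, q \in \mcv$ put
\[
\rho(p,q) = \inf \{ t \mid p \leq q + t \text{ and } q \leq p + t \}.
\]
Since $+$ preserves infima, $\rho(p,q) \leq t$ iff both inequalities hold. Clearly $\rho$ is symmetric, $\rho(p,p) = 0$ and $\rho(p,0) = p$. On $\mathbb{I}$ it is the usual distance.

\begin{lemma}
\label{lem:rho}
The inequality $\rho(p,v) \leq \rho(p,q) + \rho(q,v)$ holds for all $p,q,v$ if and only if $\mcv$ is commutative.
\end{lemma}

\begin{proof}
With $s = \rho(p,q)$ and $t = \rho(q,v)$ we have $v \leq p + s + t$ and $p \leq v + t + s$, so commutativity suffices. Conversely, the inequality gives, for all $s$ and $t$,
\[
s + t = \rho(s+t, 0) \leq \rho(s+t, s) + \rho(s, 0) \leq t + s. \qedhere
\]
\end{proof}

\subsection{Metrizations}

The following notions are from \cite{cho}, with $\mcv$ in place of $\mathbb{I}$. We write $\Sub X$ for the poset of \emph{regular} subobjects of $X$. The \emph{r-image} of a morphism is the least regular subobject through which it factors. A category is \emph{r-geometric} if it has finite limits and r-images, its regular monos compose, each $\Sub X$ is a complete lattice, and pullback preserves r-images, meets and joins. By an \emph{indexed subobject} of $X$ we mean a map $R: \mcv \to \Sub X$ with $R(\inf_i r_i) = \bigwedge_i R(r_i)$ for every family $(r_i)$, including the empty one.

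\begin{definition}
Let $\mck$ be an r-geometric category.
\begin{enumerate}
\item A \emph{metrization} of $\mck$ is a choice of binary products and of an indexed subobject $D_X$ of each $X \times X$, subject to the following conditions. The relation $D_X(0)$ is reflexive, each $D_X(r)$ is symmetric,
\[
\pi_{12}^\ast D_X(r) \wedge \pi_{23}^\ast D_X(s) \leq \pi_{13}^\ast D_X(r+s),
\]
and $D_{X \times Y}(r)$ is the meet of the pullbacks of $D_X(r)$ and $D_Y(r)$.
\item A morphism $\varphi: X \to Y$ \emph{has modulus $\epsilon$} if $D_X(r) \leq (\varphi \times \varphi)^\ast D_Y(\epsilon(r))$ for all $r$. The metrization is \emph{compatible with $E$} if each morphism has a modulus in $E$.
\item An \emph{$\epsilon$-predicate} on $X$ is an indexed subobject $R$ with $\pi_1^\ast R(r) \wedge D_X(s) \leq \pi_2^\ast R(r + \epsilon(s))$ for all $r,s$. A \emph{predicate} is an $\epsilon$-predicate for some $\epsilon \in E$.
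\item A \emph{predicate classifier} is an object $W$ with an $\id$-predicate $\mct$ such that, for $\epsilon \in E$, each $\epsilon$-predicate on each $X$ equals $\varphi^\ast \mct$ for exactly one $\varphi: X \to W$, and this $\varphi$ has modulus $\epsilon$.
\end{enumerate}
\end{definition}

The pullback of an $\epsilon$-predicate along a morphism with modulus $\eta$ is an $(\epsilon \circ \eta)$-predicate \cite{cho}.

\subsection{Indexed subsheaves}

Let $(\mcc, J)$ be a small category with a Grothendieck topology. We write $\Sh(\mcc,J)$ for its topos of sheaves, $\Omega_J$ for the sheaf of closed sieves, which is the subobject classifier, and $xf$ for the restriction of a section $x$ along an arrow $f$. All the categories we study get their subobjects from $\Sh(\mcc,J)$ in the following way.

\begin{lemma}
\label{lem:transfer}
Let $\mck$ have finite limits, and let $U: \mck \to \Sh(\mcc,J)$ be faithful and preserve them. Suppose that there is an object $\Theta$ with $U\Theta = \Omega_J$ such that every map $UX \to \Omega_J$ lifts to a morphism $X \to \Theta$. Then $U$ induces natural isomorphisms $\Sub X \cong \Sub UX$, and $\mck$ is r-geometric.
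\end{lemma}

\begin{proof}
If $m$ is an equalizer, then by faithfulness a morphism $\varphi$ factors through $m$ iff $U\varphi$ factors through $Um$. So $\Sub X \to \Sub UX$ is an order embedding, and it commutes with pullback. It is onto, because a subsheaf of $UX$ is the equalizer of two maps into $\Omega_J$, and these lift. It follows that r-images, meets and joins exist and are stable, since this is so for sheaves. A composite of regular monos is a mono with the same factorization property as $m$. It is therefore isomorphic to the regular mono with the same underlying subsheaf.
\end{proof}

\begin{definition}
A \emph{valuation} on a sheaf $X$ is a family of functions $R_a: X(a) \to \mcv$ such that
\[
R_a(x) = \sup_{f: b \to a,\ f \in S} R_b(xf)
\]
for every $x \in X(a)$ and every covering sieve $S$ on $a$. A \emph{metric} on $X$ is a valuation $d$ on $X \times X$ with $d(x,x) = 0$, $d(x,y) = d(y,x)$ and $d(x,z) \leq d(x,y) + d(y,z)$. A \emph{metric sheaf} is a sheaf with a metric.
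\end{definition}

We omit the subscript $a$ when it is clear. Taking $S$ maximal gives $R(xf) \leq R(x)$, and for the trivial topology this is the only condition.

\begin{lemma}
\label{lem:valuations}
The rule ``$x \in R(r)$ iff $R(x) \leq r$'' is a bijection between the indexed subobjects of a sheaf $X$ and the valuations on $X$.
\end{lemma}

\begin{proof}
Meets of subsheaves are computed pointwise. So the condition on infima says that, for each section $x$, the set $\{ r \mid x \in R(r) \}$ consists of the elements above some $R(x) \in \mcv$. The sets $\{x \mid R(x) \leq r\}$ form a subpresheaf for every $r$ iff $R(xf) \leq R(x)$ always holds. They then form a subsheaf for every $r$ iff $R(x) \leq \sup_{f \in S} R(xf)$ for all covering sieves $S$.
\end{proof}

In the situation of Lemma \ref{lem:transfer}, a metrization therefore assigns a metric to each sheaf $UX$, with the maximum metric on the chosen products. The conditions that $\varphi$ have modulus $\epsilon$, and that $R$ be an $\epsilon$-predicate, become
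\[
d(\varphi x, \varphi y) \leq \epsilon(d(x,y)) \qquad \text{and} \qquad \rho(R(x), R(y)) \leq \epsilon(d(x,y)),
\]
for all sections $x,y$ over a common object. We use this dictionary throughout.

\section{Sheaves of metric spaces}
\label{sec:sheaves}

\subsection{The category of metric sheaves}

Fix $\mcv$, $E$ and $(\mcc,J)$. Let $\MSh_E(\mcc,J)$ be the category of metric sheaves and natural transformations having a modulus in $E$. For $\mcv = \mathbb{I}$ and the trivial topology, the one-point category gives Cho's three categories of spaces, and $E = E_1$ gives his category of metric presheaves.

\begin{proposition}
The category $\MSh_E(\mcc,J)$ is r-geometric, and the metrics of its objects form a metrization compatible with $E$.
\end{proposition}

\begin{proof}
The terminal sheaf with the zero metric is terminal, and equalizers of sheaves with the restricted metric are equalizers. Products of sheaves with the maximum metric are products, since any upper bound for the moduli of two maps is a modulus for their pairing. Now apply Lemma \ref{lem:transfer}, taking for $\Theta$ the sheaf $\Omega_J$ with the zero metric.
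\end{proof}

\subsection{The classifier}

Let $\Omega(a)$ be the set of functions $\sigma$ from the arrows with codomain $a$ to $\mcv$ such that
\[
\sigma(f) = \sup_{g \in S} \sigma(fg) \qquad \text{for all } f: b \to a \text{ and all covering sieves } S \text{ on } b.
\]
Restriction is given by $(\sigma h)(f) = \sigma(hf)$. Sending $\sigma$ to $(\{f \mid \sigma(f) \leq r\})_{r \in \mcv}$ identifies $\Omega(a)$ with the families of closed sieves that turn infima into intersections. So $\Omega$ is an intersection of equalizers in a power of $\Omega_J$, and hence a sheaf. It carries the valuation $\mct_a(\sigma) = \sigma(\id_a)$.

Every valuation $R$ on a sheaf $X$ is the pullback of $\mct$ along exactly one natural transformation $\chi_R: X \to \Omega$. Indeed, naturality forces
\begin{equation}
\label{eq:chi}
\chi_R(x)(f) = R(xf),
\end{equation}
and this formula does define such a transformation.

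\begin{theorem}
\label{thm:sheaves}
Suppose that $\Sh(\mcc,J)$ is not the degenerate topos. Then $\MSh_E(\mcc,J)$ has a predicate classifier if and only if $\mcv$ is commutative. In that case $(\Omega, \mct)$ is a classifier, with the metric
\[
d_a(\sigma, \tau) = \sup_{f: b \to a} \rho(\sigma(f), \tau(f)).
\]
\end{theorem}

\begin{proof}
Suppose that $\mcv$ is commutative. By Lemma \ref{lem:rho} each $d_a$ satisfies the metric axioms, and clearly restriction does not increase $d$. Let $S$ cover $a$, and suppose that $d(\sigma h, \tau h) \leq t$ for all $h \in S$. For any $f: b \to a$ the sieve $f^\ast S$ covers $b$, so
\[
\sigma(f) = \sup_{g \in f^\ast S} \sigma(fg) \leq \sup_{g \in f^\ast S} \big( \tau(fg) + t \big) \leq \tau(f) + t.
\]
By symmetry $d_a(\sigma,\tau) \leq t$. Thus $d$ is a metric on $\Omega$, and $\mct$ is an $\id$-predicate. If $R$ is an $\epsilon$-predicate, then
\[
d(\chi_R x, \chi_R y) = \sup_f \rho(R(xf), R(yf)) \leq \sup_f \epsilon(d(xf,yf)) \leq \epsilon(d(x,y)),
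\]
so $\chi_R$ has modulus $\epsilon$.

Conversely, let $(W, \mct)$ be any classifier. Call an object of $\mcc$ \emph{null} if the empty sieve covers it. By hypothesis some object $a$ is not null. For $p \in \mcv$, the terminal sheaf $1$ has a valuation equal to $0$ on null objects and to $p$ on all others. It is a predicate, so it is classified by a global section $w_p$ of $W$.

Given $p$ and $q$, put $s = \rho(p,q)$. Give the sheaf $1 + 1$ the metric in which distinct sections are at distance $s$. Let $R$ be the valuation which is $p$ on the first summand and $q$ on the second. Over a non-null object $R$ takes values in $\{p, q, \sup(p,q)\}$, and any two of these are within $s$ for $\rho$. Over a null object there is only one section. So $R$ is an $\id$-predicate. Its classifying map has modulus $\id$, and by uniqueness it restricts to $w_p$ and $w_q$ on the summands. Hence $d_a(w_p,w_q) \leq \rho(p,q)$. The reverse inequality holds because $\mct$ is an $\id$-predicate. So $\rho$ satisfies the triangle inequality, and $\mcv$ is commutative by Lemma \ref{lem:rho}.
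\end{proof}

As a consequence, a classifier can be adjoined to any small metrized category without changing its predicates. The argument is the usual embedding of a geometric category into its sheaves \cite{makrey}.

\begin{corollary}
Let $\mcv$ be commutative, and let $\mck$ be a small r-geometric category with a metrization compatible with $E$. There is a faithful functor $i$ from $\mck$ to a metrized category with a predicate classifier which preserves finite products, induces natural isomorphisms $\Sub X \cong \Sub iX$, and takes $D_X$ to $D_{iX}$. In particular $X$ and $iX$ have the same $\epsilon$-predicates.
\end{corollary}

\begin{proof}
For a sieve $S$ on $X \in \mck$, let $A_S \in \Sub X$ be the join of the r-images of its members. Stability of r-images and joins gives $A_{g^\ast S} = g^\ast A_S$. Declare that $S$ covers if $A_S = X$. Then $g^\ast S$ covers iff $g$ factors through $A_S$. It follows that this is a topology $J$, and that $S \mapsto A_S$ is a natural bijection from closed sieves to regular subobjects. Closed sieves on $X$ correspond to subsheaves of the sheafified representable $iX$, so $\Sub X \cong \Sub iX$. The functor $i: \mck \to \Sh(\mck,J)$ preserves finite limits, and by considering equalizers we see that it is faithful. Each $D_X$ becomes a metric on $iX$, so $i$ lifts to $\MSh_E(\mck,J)$.
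\end{proof}

\section{Continuous restriction maps}
\label{sec:continuous}

\subsection{Setup}

From now on $\mcv = \mathbb{I}$, and $E$ is either $E_L$ (the \emph{Lipschitz case}) or $E_u$ (the \emph{uniform case}). A map is \emph{admissible} if it is Lipschitz, respectively uniformly continuous. We write $\pmet$ for the category of pseudometric spaces of diameter $\leq 1$ and admissible maps. Two pseudometrics on a set are \emph{equivalent} if the identity is admissible in both directions.

Let $\Sh(\mcc,J;\pmet)$ be the full subcategory of $[\Cop, \pmet]$ on those $F$ for which $\pmet(X, F(-))$ is a sheaf for every space $X$. This means that $F$ is a sheaf of sets, and that a function $X \to F(a)$ is admissible whenever its composites with all restrictions along a covering sieve are. For the trivial topology we get all of $[\Cop,\pmet]$.

Finite limits are computed pointwise, and $\Omega_J$ with the zero pseudometrics is an object. So by Lemma \ref{lem:transfer} this category is r-geometric. However, the given pseudometrics $d_a$ on the spaces $F(a)$ need not form a valuation. A metrization must supply a metric $\delta^F$ on the underlying sheaf of each $F$.

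\begin{definition}
A metrization of $\Sh(\mcc,J;\pmet)$ is \emph{adapted} if it is compatible with $E$ and each $\delta^F_a$ is equivalent to the given pseudometric on $F(a)$. An \emph{adapted classifier} is a predicate classifier for some adapted metrization.
\end{definition}

\begin{remark}
Without a condition relating $\delta^F$ to $F$ the question would be empty. We could give every sheaf the discrete metric, and $\Omega$ with the zero pseudometrics would classify the resulting predicates, which are arbitrary valuations. Note that we do not ask the equivalences in the definition to be uniform in $a$ or in $F$.
\end{remark}

Call a site \emph{finitary} if every covering sieve contains a finitely generated covering sieve. The trivial topology is finitary. If $f_1, \dots, f_k$ generate a covering sieve, then in a metric sheaf $d(x,y) = \max_i d(xf_i, yf_i)$. So on a finitary site every metric sheaf is a $\pmet$-valued sheaf, and we have a faithful functor
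\[
\Phi: \MSh_E(\mcc,J) \longrightarrow \Sh(\mcc,J;\pmet).
\]

\subsection{Compact sites}

\begin{definition}
A site is \emph{compact} if there is no sheaf $B$ with proper subsheaves $A_1 \subseteq A_2 \subseteq \cdots$ such that, for each object $b$, we have $A_n(b) = B(b)$ for all large $n$.
\end{definition}

\begin{lemma}
\label{lem:full}
For a compact finitary site, $\Phi$ is full.
\end{lemma}

\begin{proof}
Let $\varphi: F \to G$ be a map of metric sheaves with admissible components and no modulus in $E$. Then for each $k \geq 1$ there are numbers $r_k, s_k$ and sections $x_k,y_k$ with $d(x_k,y_k) \leq r_k$ and $d(\varphi x_k, \varphi y_k) > s_k$. In the Lipschitz case we can take $s_k = k r_k$. In the uniform case we can take $r_k = 1/k$ and $s_k$ a positive constant.

Let $B_k \subseteq F \times F$ be the sheaf of pairs with $d(x,y) \leq r_k$, and let $C_k \subseteq B_k$ be the subsheaf on which $d(\varphi x, \varphi y) \leq s_k$. Since $\varphi_b$ is admissible, $C_k(b) = B_k(b)$ for all large $k$. Put
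\[
B = \prod_k B_k, \qquad A_n = \prod_{k \leq n} B_k \times \prod_{k > n} C_k.
\]
Then $A_n(b) = B(b)$ for large $n$. For $k > n$, the section with $k$th coordinate $(x_k,y_k)$ and all other coordinates $(x_k,x_k)$ is not in $A_n$. This contradicts compactness.
\end{proof}

The next proposition is the main obstruction. A classifier lets us glue predicates one object at a time, and on a noncompact site the result need not have a modulus.

\begin{proposition}
\label{prop:compact}
If $(\mcc,J)$ is finitary and $\Sh(\mcc,J;\pmet)$ has an adapted classifier $(W,\mct)$, then $(\mcc,J)$ is compact.
\end{proposition}

\begin{proof}
Suppose that $A_1 \subseteq A_2 \subseteq \cdots \subseteq B$ witness noncompactness. Let $G \subseteq B \times \prod_{n \geq 1} \Omega$ consist of the sections $(z, \sigma_1, \sigma_2, \dots)$ such that $\sigma_n(f) = 0$ whenever $zf$ lies in $A_n$. This condition is local, so $G$ is a sheaf. Give it the metric $\sup_n d(\sigma_n, \sigma'_n)$, which makes it an object of $\Sh(\mcc,J;\pmet)$. Let $\delta$ be the metric assigned to this object by the metrization, and let $e_n: G \to G$ be the morphism replacing $\sigma_n$ by $0$.

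For each $n$ choose a section $z_n$ of $B$ outside $A_n$. For $0 < t \leq 1$, consider the section $x$ of $G$ with first coordinate $z_n$, with $\sigma_k = 0$ for $k \neq n$, and with $\sigma_n(f)$ equal to $0$ if $z_n f$ lies in $A_n$ and to $t$ otherwise. The original distance from $x$ to $e_n x$ is $t$. Since the metrization is adapted, a small enough $t$ gives a section $x_n$ such that
\[
s_n := \delta(x_n, e_n x_n) \in (0, 1/n].
\]
Note that $e_n x_n$ is fixed by every $e_k$.

For $N \geq 1$ define a valuation on $G$ by
\[
R^N(x) = \max_{n \leq N} \min \big( 1, \delta(x, e_n x)/s_n \big).
\]
Each $e_n$ has a modulus $\epsilon_n \in E$ with respect to $\delta$, and
\[
|\delta(x,e_n x) - \delta(y, e_n y)| \leq \delta(x,y) + \epsilon_n(\delta(x,y)).
\]
So $R^N$ is a predicate. Let $\varphi^N: G \to W$ classify it.

Let $G^N \subseteq G$ be the subobject on which $\sigma_n = 0$ for all $n > N$. For $N' \geq N$ the predicates $R^{N'}$ and $R^N$ agree on $G^N$. By uniqueness, so do $\varphi^{N'}$ and $\varphi^N$. Moreover $G^N(b) = G(b)$ as soon as $A_N(b) = B(b)$. So for each $b$ the sequence of components $\varphi^N_b$ is eventually constant. The eventual values are admissible and natural in $b$, and hence form a morphism $\varphi: G \to W$.

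It follows that $R = \varphi^\ast \mct = \sup_N R^N$ is an $\epsilon$-predicate for some $\epsilon \in E$. But $R(x_n) = 1$ and $R(e_n x_n) = 0$, so $\epsilon(1/n) = 1$ for all $n$. This is impossible, as $\inf_n \epsilon(1/n) = \epsilon(0) = 0$.
\end{proof}

\begin{theorem}
\label{thm:rigid}
For a finitary site $(\mcc,J)$ the following are equivalent.
\begin{enumerate}
\item $\Sh(\mcc,J;\pmet)$ has an adapted classifier.
\item The site is compact, and every object of $\Sh(\mcc,J;\pmet)$ is isomorphic to a metric sheaf.
\item $\Phi$ is an equivalence of categories.
\end{enumerate}
\end{theorem}

\begin{proof}
An adapted metrization makes each $F$ isomorphic to the metric sheaf $(F, \delta^F)$, so (1) implies (2) by Proposition \ref{prop:compact}. Lemma \ref{lem:full} shows that (2) implies (3).

Assume (3). For each $F$ choose a metric $\delta^F$ whose components are equivalent to the given ones, keeping the given metric if $F$ is already a metric sheaf. As the product of $F$ and $G$ choose the metric sheaf $(F,\delta^F) \times (G, \delta^G)$. This is a metrization, and it is compatible with $E$ because $\Phi$ is full. By the first part of the proof of Theorem \ref{thm:sheaves}, $(\Omega, \mct)$ is a classifier for it.
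\end{proof}

\subsection{Sheaves on a space}

For the site of open sets of a topological space we need no hypothesis on the covers.

\begin{theorem}
\label{thm:spaces}
The category of $\pmet$-valued sheaves on a topological space $X$ has an adapted classifier if and only if $X$ has finitely many open sets.
\end{theorem}

\begin{proof}
If there are finitely many open sets, the site is finitary and compact. Let $U_p$ be the least open set containing the point $p$. For any $F$, the formula $\delta_U(x,y) = \sup_{p \in U} d_{U_p}(x|_{U_p}, y|_{U_p})$ defines a metric. It is equivalent to $d_U$ by the sheaf condition for the finite cover of $U$ by the $U_p$. So Theorem \ref{thm:rigid} applies.

Conversely, let $(W,\mct)$ be an adapted classifier. Write $h_U$ for the sheaf represented by $U$. It has at most one section over each open set, so every valuation on it is a predicate.

Suppose that $U_1 \subsetneq U_2 \subsetneq \cdots$ are open, with union $U$. Let $w_n \in W(U)$ classify the valuation on $h_U$ which is $0$ over open subsets of $U_n$ and $1$ elsewhere, and let $w$ classify the zero valuation. By uniqueness, $w_n$ and $w$ agree on $U_k$ for $n \geq k$. Consider the function $\{0\} \cup \{2^{-n} \mid n \geq 1\} \to W(U)$ with $0 \mapsto w$ and $2^{-n} \mapsto w_n$. Its composite with restriction to $U_k$ is constant outside finitely many isolated points, hence Lipschitz. By the sheaf condition the function is admissible, so $\delta^W(w_n,w) \to 0$. This contradicts $\mct(w_n) = 1$ and $\mct(w) = 0$. Thus $X$ is Noetherian. Its site is then finitary, and so compact by Proposition \ref{prop:compact}.

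Suppose next that $U_1 \supsetneq U_2 \supsetneq \cdots$ are open. The sheaf $B = \coprod_k h_{U_k}$ has the increasing proper subsheaves
\[
A_n = \coprod_{k \leq n} h_{U_k} \amalg \coprod_{k > n} h_{U_{k+1}}.
\]
For a nonempty connected open set $O$ we have $B(O) = \{k \mid O \subseteq U_k\}$, and at most one such $k$ has $O \not\subseteq U_{k+1}$. So $A_n(O) = B(O)$ for large $n$. Every open set of a Noetherian space is a finite disjoint union of connected open sets, so this contradicts compactness.

Hence a maximal chain of open sets is finite, say $\emptyset = O_0 \subsetneq \dots \subsetneq O_k = X$. For any open $O$, the set $O_{i-1} \cup (O \cap O_i)$ is $O_{i-1}$ or $O_i$. So $O$ is a union of some of the sets $O_i \setminus O_{i-1}$, and there are only finitely many such unions.
\end{proof}

We do not classify the sites that are neither finitary nor given by a topological space.

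\section{Presheaves of metric spaces}
\label{sec:presheaves}

We now give $\mcc$ the trivial topology and express condition (2) of Theorem \ref{thm:rigid} in terms of $\mcc$ alone. We write $ya$ for the presheaf represented by $a$, and $\N = \{1,2,\dots\}$.

\subsection{Retracts and lengths}

\begin{lemma}
\label{lem:retracts}
The trivial topology on $\mcc$ is compact if and only if the following holds.
\begin{itemize}
\item[(R)] For every sequence $c_1, c_2, \dots$ of objects, there is an object which has $c_n$ as a retract for infinitely many $n$.
\end{itemize}
\end{lemma}

\begin{proof}
Given increasing proper subpresheaves $A_n \subsetneq B$, choose $c_n$ with $A_n(c_n) \neq B(c_n)$. The equality $A_n(b) = B(b)$ passes from $b$ to its retracts. So under (R) it fails at some $b$ for infinitely many $n$.

If (R) fails for $(c_n)$, let $B = \coprod_k yc_k$, and obtain $A_n$ by removing the split epimorphisms from the summands with $k > n$. These are increasing proper subpresheaves, and $A_n(b) = B(b)$ once no $c_k$ with $k > n$ is a retract of $b$.
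\end{proof}

Let $\Lambda_u$ be the set of nondecreasing maps $\lambda: \N \to \N$ with $\lambda(n) \geq n$. Let $\Lambda_L \subseteq \Lambda_u$ consist of the translations $n \mapsto n + k$, $k \geq 0$. We write $\Lambda$ for $\Lambda_L$ in the Lipschitz case and for $\Lambda_u$ in the uniform case. A function $\varphi$ between spaces \emph{has rate $\lambda$} if, for all $n \in \N$,
\[
d(x,y) \leq 2^{-\lambda(n)} \quad \Longrightarrow \quad d(\varphi x, \varphi y) \leq 2^{-n}.
\]
A $2^k$-Lipschitz map has rate $n \mapsto n+k$, and a map with this rate is $2^{k+1}$-Lipschitz. So in both cases a map is admissible iff it has a rate in $\Lambda$, and it then has a least rate in $\Lambda$.

\begin{definition}
A \emph{length} on $\mcc$ assigns to each arrow $f$ some $\lambda_f \in \Lambda$, in such a way that $\lambda_{\id} = \id$ and $\lambda_{fg} \leq \lambda_f \circ \lambda_g$. It is \emph{bounded} if there are $\alpha_a \in \Lambda$, one for each object $a$, such that
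\[
\lambda_f \leq \alpha_a \circ \alpha_b \qquad \text{for all } f: b \to a.
\]
We call $\mcc$ \emph{$\Lambda$-bounded} if every length on it is bounded.
\end{definition}

In the Lipschitz case, write $\lambda_f(n) = n + \ell(f)$. A length is then a function $\ell$ from arrows to nonnegative integers with $\ell(\id) = 0$ and $\ell(fg) \leq \ell(f) + \ell(g)$. It is bounded iff $\ell(f) \leq k(a) + k(b)$ for some function $k$ on objects.

For $F \in [\Cop,\pmet]$, the least rates of the restriction maps form a length, which we call the \emph{length of $F$}. In the other direction, take a length $\lambda$ and a family of pairs $(a_j, m_j)$, where $a_j$ is an object and $m_j \geq 0$ an integer. The associated \emph{test presheaf} is $\coprod_j (ya_j \amalg ya_j)$. Its sections over $b$ are the triples $(j,f,i)$ with $f: b \to a_j$ and $i \in \{0,1\}$. We put $(j,f,0)$ and $(j,f,1)$ at distance $2^{-h}$, where $h$ is the largest $n$ with $\lambda_f(n) \leq m_j$, or $0$ if there is none. All other pairs of distinct sections are at distance $1$. Thus for $n \in \N$,
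\begin{equation}
\label{eq:test}
d\big( (j,f,0), (j,f,1) \big) \leq 2^{-n} \quad \Longleftrightarrow \quad \lambda_f(n) \leq m_j.
\end{equation}
Since $\lambda_{fg} \leq \lambda_f \circ \lambda_g$, restriction along $g$ has rate $\lambda_g$. So the test presheaf is an object of $[\Cop,\pmet]$. The sections $(j,\id,0)$ and $(j,\id,1)$ are at distance $2^{-m_j}$.

\begin{proposition}
\label{prop:lengths}
If every object of $[\Cop,\pmet]$ is isomorphic to a metric presheaf, then $\mcc$ is $\Lambda$-bounded. If $\mcc$ satisfies \textup{(R)}, the converse holds.
\end{proposition}

\begin{proof}
Given a length $\lambda$, let $F$ be the test presheaf for the family of all pairs $(a,m)$. Let $\delta$ be a metric on $F$ with each $\delta_a$ equivalent to $d_a$, and let $\alpha_a \in \Lambda$ be a rate for the identity of $F(a)$ in both directions. Fix $f: b \to a$ and $n$, and put $m = \alpha_a(\alpha_b(n))$ and $j = (a,m)$. The sections $(j,\id,0)$ and $(j,\id,1)$ have $d$-distance $2^{-m}$, and hence $\delta$-distance at most $2^{-\alpha_b(n)}$. The same bound on $\delta$ holds for their restrictions along $f$, which therefore have $d$-distance at most $2^{-n}$. By \eqref{eq:test}, $\lambda_f(n) \leq \alpha_a(\alpha_b(n))$.

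For the converse, let the length of $F$ be bounded by $(\alpha_a)$. In the Lipschitz case write $\alpha_a(n) = n + k(a)$, and put
\[
\delta_a(x,y) = \sup_{f: b \to a} 2^{-k(b)} d_b(xf,yf).
\]
This is a weighted form of the standard invariant metric for a uniformly Lipschitz action. Restriction does not increase $\delta$, and $2^{-k(a)} d_a \leq \delta_a \leq 2^{k(a)+1} d_a$.

In the uniform case put
\[
U_n(b) = \big\{ (xf,yf) \;\big|\; a \in \mcc,\ f: b \to a,\ d_a(x,y) \leq 2^{-\alpha_a(n)} \big\}.
\]
The $U_n$ form a decreasing sequence of reflexive, symmetric subpresheaves of $F \times F$. We have $\{d_b \leq 2^{-\alpha_b(n)}\} \subseteq U_n(b)$, and the bound on the length gives $U_{\alpha_b(n)}(b) \subseteq \{d_b \leq 2^{-n}\}$. So the $U_n(b)$ are a base for the uniformity of $F(b)$.

Fix $n$. For each $b$, the threefold relational composite $U_m(b)^3$ lies in $U_n(b)$ for all large $m$. This inclusion passes from $b$ to its retracts. Some $m$ therefore works for all $b$: otherwise choose $c_m$ at which the inclusion fails for $m$, and apply (R). So we can find $n_1 < n_2 < \cdots$ such that $V_0 = F \times F$ and $V_k = U_{n_k}$ satisfy $V_{k+1}(b)^3 \subseteq V_k(b)$ for all $k$ and $b$.

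Put $\gamma(x,y) = \inf \{2^{-k} \mid (x,y) \in V_k(b)\}$ for $x,y \in F(b)$. Let $\delta_b(x,y)$ be the infimum of $\sum_i \gamma(x_i,x_{i+1})$ over finite chains from $x$ to $y$ in $F(b)$. The classical chain estimate \cite[Chapter 6, proof of Lemma 12]{kelley} states that, for reflexive symmetric relations with $V_{k+1}^3 \subseteq V_k$, this pseudometric satisfies $\gamma/2 \leq \delta_b \leq \gamma$. Hence $\delta_b$ is equivalent to $d_b$. Since the $V_k$ are subpresheaves, restriction increases neither $\gamma$ nor $\delta$.
\end{proof}

We can now state the main result. It applies to the Lipschitz case with $\Lambda = \Lambda_L$, and to the uniform case with $\Lambda = \Lambda_u$.

\begin{theorem}
\label{thm:main}
Let $\mcc$ be a small category. Then $[\Cop,\pmet]$ has an adapted classifier if and only if $\mcc$ satisfies \textup{(R)} and is $\Lambda$-bounded. In that case $(\Omega,\mct)$ is one.
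\end{theorem}

\begin{proof}
By Lemma \ref{lem:retracts} and Proposition \ref{prop:lengths}, the stated conditions are together equivalent to condition (2) of Theorem \ref{thm:rigid}.
\end{proof}

\subsection{Some examples}

\begin{corollary}
\label{cor:countable}
Let $\mcc$ have countably many arrows. In either case, $[\Cop,\pmet]$ has an adapted classifier if and only if $\mcc$ is equivalent to a finite category.
\end{corollary}

\begin{proof}
Enumerate the arrows as $f_1, f_2, \dots$. Let $\ell(f)$ be the least value of $i_1 + \dots + i_k$ over all factorizations $f = f_{i_1} \cdots f_{i_k}$, allowing $k = 0$ for identities. Then $\lambda_f(n) = n + \ell(f)$ is a length, and for each $m$ only finitely many non-identity arrows have $\ell(f) \leq m$. If $\lambda$ is bounded, then $\ell(f) < \alpha_a(\alpha_b(1))$ for $f: b \to a$, so all hom-sets are finite. Each object then has finitely many idempotents, and hence finitely many retracts up to isomorphism. By (R) there are finitely many isomorphism classes.

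Conversely, suppose that $\mcc$ has a finite skeleton. Then (R) is clear. Choose isomorphisms $i_a$ from each object $a$ into the skeleton. Given a length $\lambda$, let $\mu$ be its maximum over the arrows of the skeleton. Then $\lambda_f \leq \lambda_{i_a^{-1}} \circ \mu \circ \lambda_{i_b}$ for $f: b \to a$, so we may take $\alpha_a = \max(\lambda_{i_a^{-1}} \circ \mu, \lambda_{i_a})$.
\end{proof}

Now regard a group as a category with one object, so that (R) is automatic. A group is \emph{strongly bounded} if all its isometric actions have bounded orbits. Equivalently, every symmetric subadditive function from the group to the nonnegative integers is bounded \cite[Lemma 10]{bergman}, \cite[Section 2]{cornulier}. Examples are the symmetric groups of infinite sets \cite{bergman} and all powers of a finite perfect group \cite{cornulier}.

\begin{corollary}
In the Lipschitz case, the presheaves on a group have an adapted classifier if and only if the group is strongly bounded.
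\end{corollary}

\begin{proof}
A subadditive function $\ell \geq 0$ is bounded iff the symmetric subadditive function $\ell(g) + \ell(g^{-1})$ is. Changing the value at the identity to $0$ affects neither subadditivity nor boundedness. So a group is $\Lambda_L$-bounded iff it is strongly bounded.
\end{proof}

A $\Lambda_u$-bounded group is $\Lambda_L$-bounded, and the next result shows that the converse fails. Its proof refines the diagonal argument of Macpherson and Neumann \cite{macneu} and Bergman \cite{bergman}.

\begin{proposition}
Let $X$ be an infinite set. In the uniform case, the presheaves on $\Sym(X)$ have an adapted classifier if and only if $X$ is uncountable.
\end{proposition}

\begin{proof}
For $X = \N$, the formula $\lambda_g(n) = \max_{i \leq n} g(i)$ defines a length, and $\lambda_g(1)$ is unbounded.

Let $X$ be uncountable and let $\lambda$ be a length. Call $H \subseteq \Sym(X)$ \emph{small} if $\sup_{g \in H} \lambda_g(n) < \infty$ for every $n$. Finite sets are small, and so are finite unions and finite products of small sets. It suffices to show that $\Sym(X)$ is small.

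A \emph{moiety} is a subset $Y \subseteq X$ with $|Y| = |X \setminus Y|$. Write $H_Y$ for the group of permutations supported in $Y$. We use two facts from \cite[Lemmas 2 and 14]{bergman}. First, let $Y$ and $Z$ be moieties whose intersection is a moiety and whose union is $X$. Then
\[
\Sym(X) = (H_Y H_Z)^4 H_Z \cup (H_Z H_Y)^4 H_Y.
\]
Second, the symmetric group of any infinite set is the square of one of its conjugacy classes. The groups $H_Y$ for moieties $Y$ are all conjugate, so by the first fact it is enough to find one that is small.

Partition $X$ into moieties $Y_i$, $i < \omega_1$, and suppose that no $H_{Y_i}$ is small. Then there is an $n$ such that, for an uncountable set $I_0$ of indices $i$, the numbers $\lambda_g(n)$ with $g \in H_{Y_i}$ are unbounded. Choose $h_i \in H_{Y_i}$ such that every element of $H_{Y_i}$ is a product of two conjugates of $h_i$ in $H_{Y_i}$. Choose uncountable sets $I_0 \supseteq I_1 \supseteq \cdots$ such that $\lambda_{h_i}(k)$ is constant for $i \in I_k$, and pick distinct indices $i_k \in I_k$. For each $m$ the sequence $\lambda_{h_{i_k}}(m)$ is eventually constant, so $\{h_{i_k} \mid k \geq 1\}$ is small.

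Now take $g_k \in H_{Y_{i_k}}$ with $\lambda_{g_k}(n) \geq k$, and write $g_k = u_k h_{i_k} u_k^{-1} v_k h_{i_k} v_k^{-1}$ with $u_k, v_k \in H_{Y_{i_k}}$. The sets $Y_{i_k}$ are disjoint, so there are permutations $u$ and $v$ agreeing with $u_k$ and $v_k$ on $Y_{i_k}$ for every $k$. Then
\[
g_k = u h_{i_k} u^{-1} v h_{i_k} v^{-1} \qquad \text{for all } k.
\]
So $\{g_k \mid k \geq 1\}$ lies in a finite product of small sets, which contradicts $\lambda_{g_k}(n) \geq k$.
\end{proof}

\subsection{Predicates without a common modulus}

When there is no adapted classifier, we can still ask for a classifier of a less uniform kind. A \emph{componentwise predicate} on $F \in [\Cop,\pmet]$ is a valuation $R$ for which each $R_a: F(a) \to [0,1]$ is admissible. This notion needs no metrization. A \emph{componentwise classifier} is an object $W$ with a componentwise predicate $\mct$, such that every componentwise predicate is the pullback of $\mct$ along a unique morphism.

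Let $P_a$ be the set of \emph{principal} sieves on $a$, that is, those generated by one arrow. If $R$ is a valuation and $f$ generates $p \in P_a$, then $R_p(x) := R(xf)$ does not depend on the choice of $f$. For a length $\lambda$ and a function $k$ from the objects of $\mcc$ to $\N$, put
\[
m_{\lambda,k}(p) = \min \{ \lambda_f(k(b)) \mid f: b \to a \text{ generates } p \}.
\]
Call a subset of $P_a$ \emph{bounded} if every $m_{\lambda,k}$ is bounded on it. Finite sets are bounded, and so are finite unions of bounded sets.

\begin{lemma}
\label{lem:equi}
If $R$ is a componentwise predicate on $F$ and $P \subseteq P_a$ is bounded, then the functions $R_p$ with $p \in P$ have a common modulus in $E$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the length of $F$. In the Lipschitz case choose $k$ so that each $R_b$ is $2^{k(b)}$-Lipschitz. Then $R_p$ is $2^{m_{\lambda,k}(p)+1}$-Lipschitz. In the uniform case fix $n$, and let $k(b)$ be the value at $n$ of a rate for $R_b$. Then $d_a(x,y) \leq 2^{-m_{\lambda,k}(p)}$ implies $|R_p(x) - R_p(y)| \leq 2^{-n}$.
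\end{proof}

\begin{theorem}
\label{thm:componentwise}
The category $[\Cop,\pmet]$ has a componentwise classifier if and only if, for every object $a$:
\begin{enumerate}
\item in the Lipschitz case, $P_a$ is bounded;
\item in the uniform case, there is a sequence of bounded subsets of $P_a$ such that every bounded subset lies in one of them.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume the condition. We must put pseudometrics on the sets $\Omega(a)$ for which the restriction maps, the functions $\mct_a$, and the components of the maps $\chi_R$ of \eqref{eq:chi} are admissible. In the Lipschitz case the metric of Theorem \ref{thm:sheaves} does this, by Lemma \ref{lem:equi}.

In the uniform case, let $Q_1, Q_2, \dots$ be the given subsets of $P_a$, and use the pseudometric
\[
\sup_n \, 2^{-n} \sup_{p \in Q_n} |\mct_p(\sigma) - \mct_p(\tau)|.
\]
Its uniformity is that of uniform convergence on bounded sets. The function $\mct_a$ is uniformly continuous because singletons are bounded, and the components of $\chi_R$ are uniformly continuous by Lemma \ref{lem:equi}. For $g: a' \to a$ and $p \in P_{a'}$ we have $m_{\lambda,k}(gp) \leq \lambda_g(m_{\lambda,k}(p))$. So composition with $g$ preserves bounded sets, and restriction along $g$ is uniformly continuous.

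Conversely, let $(W,\mct)$ be a componentwise classifier, and fix $a$. For $p \in P_a$ we define two $\{0,1\}$-valued valuations on $ya$. Let $\sigma^0_p$ vanish exactly on $p$, and let $\sigma^1_p$ vanish exactly on the members of $p$ that do not generate $p$. For the discrete metric on $ya$ these are componentwise predicates, so they are classified by sections $w^0_p, w^1_p \in W(a)$. Put $\theta(p) = d_a(w^0_p, w^1_p)$. Since $\mct_p(w^i_p) = i$, Lemma \ref{lem:equi} shows that every bounded set lies in one of the sets $\{\theta \geq 1/n\}$.

We claim that these sets are themselves bounded. Given $\lambda$ and $k$, write $m = m_{\lambda,k}$, and form the test presheaf for the family $(a, m(p) - 1)_{p \in P_a}$. It carries the valuation $R(p,f,i) = \sigma^i_p(f)$. If $R$ differs at $(p,f,0)$ and $(p,f,1)$, where $f: b \to a$, then $f$ generates $p$. Hence $\lambda_f(k(b)) \geq m(p)$, and by \eqref{eq:test} these sections are more than $2^{-k(b)}$ apart. So each $R_b$ is Lipschitz. By uniqueness, the classifying map of $R$ sends $(p,\id,i)$ to $w^i_p$. If $\epsilon \in E$ is a modulus for its component at $a$, then
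\begin{equation}
\label{eq:theta}
\theta(p) \leq \epsilon \big( 2^{1 - m(p)} \big) \qquad \text{for all } p \in P_a.
\end{equation}
Thus $m$ is bounded on $\{\theta \geq 1/n\}$. This proves the claim and finishes the uniform case.

In the Lipschitz case, let $\lambda_f(n) = n + \ell(f)$ be the length of $W$, choose $k$ so that each $\mct_b$ is $2^{k(b)}$-Lipschitz, and put $m = m_{\lambda,k}$. As in Lemma \ref{lem:equi}, $\theta(p) \geq 2^{-m(p)-1}$. Doubling $\ell$ and $k$ doubles $m$, so \eqref{eq:theta} gives a constant $K$ with $\theta(p) \leq K \, 2^{-2m(p)}$. These two inequalities show that $m$ is bounded, and hence that $\theta$ is bounded away from $0$. By the claim, $P_a$ is bounded.
\end{proof}

\begin{corollary}
Let $\mcc$ have countably many arrows. In the uniform case, $[\Cop,\pmet]$ always has a componentwise classifier. In the Lipschitz case, it has one if and only if every object has only finitely many sieves.
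\end{corollary}

\begin{proof}
For the length $\lambda$ constructed in Corollary \ref{cor:countable}, each $m_{\lambda,k}$ has finite sublevel sets. So the bounded subsets of the countable set $P_a$ are exactly the finite ones. Every sieve is a union of principal sieves, so $P_a$ is finite iff $a$ has finitely many sieves.
\end{proof}

For instance, simplicial pseudometric spaces have a componentwise classifier in both cases, although they have no adapted classifier. For spaces equipped with a uniformly continuous self-map, the componentwise classifier is the space of nonincreasing sequences in $[0,1]$, with the product uniformity and the shift. For spaces equipped with a Lipschitz self-map there is none.

\end{document}
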